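\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\bf Impossibility Theorems from Three Voters: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szegedy and Xu proved that a totally blocked domain of non-binary evaluations is an impossibility domain as soon as it is one for small societies: three voters in the supportive case, and as many voters as there are positions in the idempotent case. We prove this by a one-page induction that invokes no earlier result. It merges two voters and then freezes all but two or three votes. The argument does not need total blockedness, and it gives the bound three in both cases. The characterization of impossibility domains by gadgets, due to the same authors, follows in two more paragraphs.
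\end{abstract}

\section{Introduction}

Judgment Aggregation asks when opinions on several interdependent questions can be combined into one consistent collective opinion. Arrow's theorem \cite{Arrow} says that for preferences the only way, under natural requirements, is to copy a fixed voter. We work in the general framework of Dokow and Holzman \cite{DH10a,DH10b}.

There are $m$ issues and a finite set $D$ of positions. A {\em domain} is a non-empty set $X\subseteq D^m$, whose members are the feasible votes. We write $D_j={\rm pr}_jX$ for the set of positions that occur on issue $j$. The domain is {\em non-degenerate} if $|D_j|\ge2$ for all $j$, and {\em non-binary} if $|D_j|\ge3$ for some $j$.

\begin{example}
A committee has to place two lectures in different rooms, and three rooms are available. The issues are the lectures, the positions are the rooms, and $X=\{(u,v)\in\{1,2,3\}^2\mid u\ne v\}$.
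\end{example}

{\bf Aggregators.} A {\em profile} of $n$ voters is a tuple $(x^{(1)},\ldots,x^{(n)})\in X^n$. Its $j^{\rm th}$ {\em column} is $(x^{(1)}_j,\ldots,x^{(n)}_j)\in D_j^n$. An {\em aggregator} is a map $f:X^n\to X$. The following conditions are standard.

\begin{description}
\item[Issue-by-Issue Aggregation (IIA):] The outcome on each issue $j$ is obtained by applying a function $f_j:D_j^n\to D_j$ to the $j^{\rm th}$ column.
\item[Idempotency:] $f(x,\ldots,x)=x$ for all $x\in X$.
\item[Supportiveness:] $f_j(u_1,\ldots,u_n)\in\{u_1,\ldots,u_n\}$ for all $j$ and all $u_1,\ldots,u_n\in D_j$.
\item[Non-dictatorship:] No voter $d$ satisfies $f(x^{(1)},\ldots,x^{(n)})=x^{(d)}$ on all profiles. Such a voter is called a {\em dictator}, and $f$ is then a {\em dictatorship}.
\end{description}

All our aggregators are IIA. We treat two cases side by side: {\em admissible} means idempotent in the first case and supportive in the second.

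\begin{definition}[Impossibility domains]
$X$ is an {\em impossibility domain} if every admissible aggregator for $X$, with any number of voters, is a dictatorship.
\end{definition}

This definition refers to societies of all sizes. The main theorem of Szegedy and Xu \cite{SX15} reduces it to a finite check, and our purpose is to give that theorem a short, self-contained proof.

\section{Background}

Dokow and Holzman classified the binary impossibility domains \cite{DH10a} and obtained a partial classification in the supportive non-binary case \cite{DH10b}. Both papers rest on {\em total blockedness}, the strong connectivity of a certain digraph built from $X$. We omit its definition, since our proof works without this hypothesis.

\begin{theorem}[M. Szegedy and Y. Xu {\cite[Theorem 8]{SX15}}]\label{sx}
Let $X\subseteq D^m$ be non-degenerate, non-binary and totally blocked.
\begin{enumerate}
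\item In the supportive case, $X$ is an impossibility domain if and only if all supportive aggregators with at most three voters are dictatorships.
\item In the idempotent case, $X$ is an impossibility domain if and only if all idempotent aggregators with at most $|D|$ voters are dictatorships.
\end{enumerate}
\end{theorem}

The original proof first analyzes the restrictions of the $f_j$ to pairs of positions. It then imports two propositions from \cite{DH10b}: one shows that these restrictions coincide, and the other passes from pairs of positions to all positions. Finally, a pigeonhole argument reduces the idempotent case to the supportive one.

Kirousis, Kolaitis and Livieratos \cite{KKL} gave another proof in the supportive case, without total blockedness. They obtain a finer conclusion: if $X$ is not an impossibility domain, then it has a non-dictatorial two-voter aggregator, a majority aggregator or a minority aggregator. Their proof also goes through pairs of positions, using Post's classification of Boolean clones, and then climbs to larger sets of positions by induction.

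Filmus \cite{Fil25,Fil26b} proved reductions to two voters for aggregators that need not be idempotent, by an induction that fixes the last vote. These concern a different notion of triviality. The recent account in \cite{Fil26a} still quotes the bound $|D|$ for the idempotent case.

There is also a relevant theorem in clone theory; see Pouzet and Rosenberg \cite{PR} and the earlier \cite{PRS}. Suppose that a clone contains all constants, and that its binary idempotent operations are projections while some other idempotent operation is not. Then the clone consists of the affine operations of a Boolean group. The IIA aggregators form a clone on $X$ with all constants, so the bound three in the idempotent case can be deduced from this structure theorem. We do not claim that bound as new to algebra.

\section{Our Results}

We prove the following form of Theorem \ref{sx}.

\begin{theorem}\label{three}
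Let $X\subseteq D^m$ be any domain. In both the idempotent and the supportive case, if all admissible aggregators with at most three voters are dictatorships, then $X$ is an impossibility domain.
\end{theorem}

Theorem \ref{sx} follows at once. Its ``only if'' parts hold by definition, and its ``if'' parts follow from Theorem \ref{three} because a non-binary domain has $|D|\ge3$.

What we contribute is the proof. It treats $f$ as an operation on $X$ itself, so there are no restrictions to pairs of positions to classify, to compare across issues, or to extend. In the idempotent case a single identity, $f(x,y,y,\ldots)=x$, is all that is needed.

Two of the devices are borrowed. The comparison of two disjoint pairs of voters, in Step 1 and at the start of Step 3, is the argument behind \'Swierczkowski's lemma \cite{Sw}; a two-valued version occurs in \cite{SX15}. The nested substitution in Step 3 comes from \cite{KKL}, where it is applied to semiprojections. Both are proved here in full.

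\medskip

{\bf Gadgets.} Szegedy and Xu also characterize impossibility by gadgets \cite[Theorem 17]{SX15}. Give every variable a type $j\in\{1,\ldots,m\}$, meaning that it ranges over $D_j$. A {\em gadget} is a conjunction of clauses in which some variables are existentially quantified. The permitted clauses are:
\begin{itemize}
\item $(z_1,\ldots,z_m)\in X$, where $z_j$ has type $j$;
\item $z=z'$, where $z$ and $z'$ have the same type;
\item for $z$ of type $j$: $z=u$ with $u\in D_j$ in the idempotent case, and $z\in A$ with $A\subseteq D_j$ in the supportive case.
\end{itemize}
A gadget {\em expresses} the relation that it defines on its free variables. For $u\in D_k$ and $v\in D_\ell$ put
\[
R^{u,v}_{k,\ell}=(D_k\times D_\ell)\setminus\{(u,v)\},
\]
and let ${\rm NAE}_j$ be the set of non-constant triples in $D_j^3$.

\begin{theorem}[M. Szegedy and Y. Xu]\label{gadget}
A non-degenerate $X$ is an impossibility domain if and only if gadgets express every $R^{u,v}_{k,\ell}$, and also ${\rm NAE}_j$ for every $j$ with $|D_j|=2$.
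\end{theorem}

We prove Theorem \ref{three} in Section \ref{proofsec} and deduce Theorem \ref{gadget} from it in Section \ref{gadgetsec}.

\section{Reduction to three voters}\label{proofsec}

We build new aggregators in three ways: by {\em merging} two voters, that is, making them cast the same vote; by {\em freezing} a vote at a fixed member of $X$; and by using the outcome of one aggregator as a vote in another. Each construction acts issue by issue and stays inside $X$, so each yields an IIA aggregator. Merging also preserves admissibility. Freezing may not, so we check admissibility whenever we freeze.

\begin{proof}[Proof of Theorem \ref{three}]
The claim is trivial if $|X|=1$, so fix distinct $p,q\in X$. We use induction on the number of voters. Let $f$ be admissible with $n\ge4$ voters, and assume that all admissible aggregators with fewer voters are dictatorships.

\medskip\noindent
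{\bf Step 1: merging.} Say that a pair $P$ of voters {\em agrees} on a profile if its two members cast the same vote. Merging $P$ gives a dictatorship. So there is a voter $d(P)$ whose vote is the outcome whenever $P$ agrees.

Both $\{1,2\}$ and $\{3,4\}$ agree on $(p,p,q,\ldots,q)$, and the outcome cannot be both $p$ and $q$. Hence $d(P)\notin P$ for at least one of these two pairs. Renumber the voters so that this pair is $\{2,3\}$ and $d(\{2,3\})=1$. Then, for all votes in $X$,
\begin{equation}\label{one}
f(x,y,y,c^{(4)},\ldots,c^{(n)})=x.
\end{equation}
We show that voter 1 is a dictator.

\medskip\noindent
{\bf Step 2: the idempotent case.} Freeze arbitrary votes $c^{(4)},\ldots,c^{(n)}$ and put
\[
g(x,y,z)=f(x,y,z,c^{(4)},\ldots,c^{(n)}).
\]
By (\ref{one}), $g(x,y,y)=x$. Thus $g$ is idempotent, and so it is a dictatorship. Its dictator is voter 1, since $g(p,q,q)=p$. The frozen votes were arbitrary, so voter 1 is a dictator for $f$.

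\medskip\noindent
{\bf Step 3: the supportive case.} First, the outcome is the vote of voter 1 whenever {\em any} pair $P$ agrees. If $1\notin P$, then $P$ agrees on $(p,q,\ldots,q)$, whose outcome is $p$ by (\ref{one}); so $d(P)=1$. If $1\in P$, let $P$ vote $p$ and all others vote $q$. Since $n\ge4$, two of the others agree, so the outcome is $p$ by the previous case; so $d(P)\in P$, and $d(P)$ votes as voter 1 does whenever $P$ agrees.

Every tuple in $D_j^n$ is the $j^{\rm th}$ column of a profile, and we may choose equal votes where the tuple has equal entries. Therefore, on every issue $j$,
\begin{equation}\label{two}
f_j(u_1,\ldots,u_n)=u_1\quad\mbox{whenever two of $u_1,\ldots,u_n$ are equal.}
\end{equation}

Suppose that on some profile $(c^{(1)},\ldots,c^{(n)})$ the outcome on some issue $k$ differs from $c^{(1)}_k$. By supportiveness it is the position of another voter. As (\ref{two}) is symmetric in voters $2,\ldots,n$, we may assume that it is $c^{(2)}_k$. Put
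\[
h(x,y)=f(x,y,c^{(3)},\ldots,c^{(n)}),\qquad g(x,y)=h(x,h(x,y)).
\]
Consider any issue $j$ and any $u,v\in D_j$. If $h_j(u,v)=v$, then $g_j(u,v)=v$. Otherwise $h_j(u,v)$ is one of $u,c^{(3)}_j,\ldots,c^{(n)}_j$. Then the outer application of $f_j$ has two equal arguments, and $g_j(u,v)=u$ by (\ref{two}). So $g$ is a supportive aggregator with two voters. However,
\[
g_k(c^{(1)}_k,c^{(2)}_k)=c^{(2)}_k\ne c^{(1)}_k,
\qquad\mbox{and}\qquad
g(x,c^{(3)})=h(x,x)=x\ \mbox{ for all $x\in X$,}
\]
the latter by (\ref{two}). The first formula shows that voter 1 is not a dictator for $g$. The second, with $x\neq c^{(3)}$, shows that voter 2 is not one either. This contradicts the hypothesis.
\end{proof}

\section{From three voters to gadgets}\label{gadgetsec}

The first half of the next proof is the classical construction of Geiger \cite{Geiger}, written with types. The second half is where Theorem \ref{three} saves work.

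\begin{proof}[Proof of Theorem \ref{gadget}]
Let $X$ be an impossibility domain. We express an arbitrary non-empty relation $R=\{r^{(1)},\ldots,r^{(n)}\}\subseteq D_{\tau_1}\times\cdots\times D_{\tau_s}$; all relations in the theorem are non-empty by non-degeneracy. Take a variable $z_{j,a}$ of type $j$ for every $j$ and every $a\in D_j^n$. For each profile, with columns $a^1,\ldots,a^m$, write the clause $(z_{1,a^1},\ldots,z_{m,a^m})\in X$. Add all clauses $z_{j,(u,\ldots,u)}=u$ in the idempotent case, and all clauses $z_{j,a}\in\{a_1,\ldots,a_n\}$ in the supportive case. The satisfying assignments are the tables $z_{j,a}=f_j(a)$ of the admissible aggregators with $n$ voters, that is, of the $n$ dictatorships. For $1\le t\le s$, equate a free variable $x_t$ with $z_{\tau_t,(r^{(1)}_t,\ldots,r^{(n)}_t)}$, and quantify all the $z$'s. The dictatorship of voter $i$ gives $x=r^{(i)}$, so the gadget expresses $R$. It has at most $m|D|^{|R|}$ auxiliary variables.

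Conversely, assume that the gadgets exist. By Theorem \ref{three} it suffices to consider an admissible $f$ with three voters, since smaller societies can be padded with voters who are ignored. Applying $f_j$ to the variables of type $j$ turns three satisfying assignments of any clause into a satisfying assignment. Applying this to the quantified variables too, we see that $f$ preserves every relation expressed by a gadget. For $a\in D_j^3$ let
\[
W_j(a)=\{i\mid a_i=f_j(a)\}.
\]
Any two of these sets, $W_k(a)$ and $W_\ell(b)$, intersect. Otherwise, with $u=f_k(a)$ and $v=f_\ell(b)$, the three pairs $(a_i,b_i)$ would lie in $R^{u,v}_{k,\ell}$ while their aggregate $(u,v)$ does not. In particular no $W_j(a)$ is empty. Moreover, one of them is a singleton. If $|D_1|\ge3$, take $W_1(a)$ for any $a$ with distinct entries. If $|D_1|=2$, say $D_1=\{0,1\}$, then the triples $100,010,001$ of ${\rm NAE}_1$ do not aggregate to $000$, so $f_1(a)=1$ for some $a$ with a single 1; take this $W_1(a)$. If the singleton is $\{d\}$, then $d$ belongs to every $W_j(a)$, which says that $d$ is a dictator.
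\end{proof}

\section{Final notes}

{\bf Algorithms.} By Theorem \ref{three}, impossibility can be decided in either case by examining at most $|D|^{m|D|^3}$ tuples $(f_1,\ldots,f_m)$. The search in \cite{SX15} for the idempotent case has size up to $|D|^{m|D|^{|D|}}$.

\medskip

{\bf Two voters are not enough in Theorem \ref{three}.} Take the familiar affine domain $X=\{x\in\mathbb F_2^3\mid x_1+x_2+x_3=0\}$. An idempotent two-voter aggregator satisfies $f_1(a)+f_2(b)=f_3(a+b)$ for all $a,b\in\mathbb F_2^2$, and $f_j(0,0)=0$. So the $f_j$ are one and the same linear form. This form takes the value 1 at $(1,1)$, so it is a projection. Yet $x+y+z$ is a supportive aggregator without a dictator.

\medskip

{\bf Why we freeze votes.} On a set of size $n\ge4$, consider the $n$-ary operation that returns its last argument if all arguments are distinct, and its first argument otherwise. It is supportive and is not a projection, but every operation of fewer than $n$ variables composed from it is a projection. Merging and composition alone therefore cannot bring the number of voters below $|D|$ in general. The additional freedom comes from the fact that each issue has its own function $f_j$, so that any feasible vote may be substituted as a constant.

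\begin{thebibliography}{KKL19}

\bibitem[Arr50]{Arrow} K. J. Arrow. A difficulty in the concept of social welfare. {\em Journal of Political Economy} 58 (1950), 328--346.

\bibitem[DH10a]{DH10a} E. Dokow and R. Holzman. Aggregation of binary evaluations. {\em Journal of Economic Theory} 145 (2010), 495--511.

\bibitem[DH10b]{DH10b} E. Dokow and R. Holzman. Aggregation of non-binary evaluations. {\em Advances in Applied Mathematics} 45 (2010), 487--504.

\bibitem[Fil25]{Fil25} Y. Filmus. Aggregation of evaluations without unanimity. arXiv:2502.20428, 2025.

\bibitem[Fil26a]{Fil26a} Y. Filmus. Classification aggregation: a quantitative impossibility theorem. arXiv:2605.17136, 2026.

\bibitem[Fil26b]{Fil26b} Y. Filmus. Triviality of promise polymorphisms. arXiv:2607.27057, 2026.

\bibitem[Gei68]{Geiger} D. Geiger. Closed systems of functions and predicates. {\em Pacific Journal of Mathematics} 27 (1968), 95--100.

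\bibitem[KKL19]{KKL} L. Kirousis, P. G. Kolaitis and J. Livieratos. Aggregation of votes with multiple positions on each issue. {\em ACM Transactions on Economics and Computation} 7 (2019). arXiv:1505.07737.

\bibitem[PR07]{PR} M. Pouzet and I. G. Rosenberg. Small clones and the projection property. arXiv:0705.1519, 2007.

\bibitem[PRS96]{PRS} M. Pouzet, I. G. Rosenberg and M. G. Stone. A projection property. {\em Algebra Universalis} 36 (1996), 159--184.

\bibitem[\'Swi60]{Sw} S. \'Swierczkowski. Algebras which are independently generated by every $n$ elements. {\em Fundamenta Mathematicae} 49 (1960), 93--104.

\bibitem[SX15]{SX15} M. Szegedy and Y. Xu. Impossibility theorems and the universal algebraic toolkit. arXiv:1506.01315, 2015.

\end{thebibliography}

\end{document}
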